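\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\title{Stable observability of the Schr\"odinger equation\\ on a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on a closed oriented surface, observed on an open subset $\om$. The Geometric Control Condition is known to be sufficient for observability, and it can be dispensed with when the geodesic flow is Anosov. We prove a converse. If a closed geodesic avoids $\overline\om$, then observability holds for all smooth metrics in a $C^2$ neighborhood of a given one if and only if that metric is Anosov.

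This follows from a result on eigenfunctions. On a surface that is not Anosov, any closed geodesic, even a hyperbolic one, carries the whole mass of a sequence of eigenfunctions after a smooth perturbation that is small in $C^2$. For a generic $C^2$ metric on the sphere or on the torus, every closed geodesic carries a quantum limit.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Om$ be a closed connected oriented surface and let $g$ be a Riemannian metric on $\Om$, with volume $dv_g$. Metrics are smooth unless stated otherwise. Consider the Schr\"odinger equation
\begin{equation}\label{S}
i\partial_tu+\triangle_gu=0\qquad\text{in }\R\times\Om .
\end{equation}
It is \emph{observable} on a subset $\om$ if there exist $T,C>0$ such that all solutions satisfy
\[
C\Vert u(0)\Vert_{L^2}^2\leq\int_0^T\int_\om|u(t,x)|^2\,dv_g\,dt .
\]
Testing on eigenfunctions shows that observability requires the positivity of the \textbf{spectral quantity}
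\[
\mathfrak s_g(\om)=\inf\Big\{\int_\om|\phi|^2dv_g\ \Big|\ \phi\text{ nonconstant eigenfunction of }-\triangle_g,\ \Vert\phi\Vert_{L^2}=1\Big\}.
\]

Humbert, Privat and Tr\'elat \cite{HPT} showed that this quantity, which they denote by $g_1(\om)$, competes with the average time spent in $\om$ by geodesics in the large-time observability constant of the wave equation. Under a uniform gap assumption on the spectrum, which forces the geodesic flow to be periodic, they recovered the fact that every closed geodesic carries a quantum limit (see \cite{JZ,Macia}). Among their open problems is that of finding a necessary and sufficient condition for the observability of \eqref{S}.

An open set $\om$ satisfies the \emph{Geometric Control Condition} (GCC) if every geodesic meets it. This implies observability \cite{Lebeau}. It is not necessary: every nonempty open set observes \eqref{S} on the square flat torus \cite{Jaffard}, and on every surface with Anosov geodesic flow, by a theorem of Dyatlov, Jin and Nonnenmacher \cite{DJN}.

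The classical obstruction is an elliptic closed geodesic avoiding $\overline\om$, which carries quasimodes \cite{CdV,Ralston}. Hyperbolic closed geodesics behave differently. Eigenfunctions can concentrate on them at most at a logarithmic rate \cite{BZ}. They do so in some integrable examples \cite{CP}, and they cannot when the flow is Anosov \cite{Anantharaman}.

In this article we determine which of these behaviors survive a perturbation of the metric. We show that, outside the Anosov case, \emph{every} closed geodesic is an obstruction (Theorem \ref{scar}). This gives a necessary and sufficient condition for stable observability, under an assumption on the geodesics that avoid $\om$ (Theorem \ref{stable}). It also shows that the concentration on all closed geodesics, known under a spectral gap, is a generic phenomenon (Theorem \ref{generic}).

\section{Statement of the results}
Closed geodesics are taken to be primitive. We denote by $\delta_\gamma$ the normalized length measure of a closed geodesic $\gamma$. For a normalized eigenfunction $\phi$ we set $\mu_\phi=|\phi|^2dv_g$. The probability measures on $\Om$ are given the weak topology, and a \emph{quantum limit} is a limit of measures $\mu_\phi$ as the eigenvalue tends to infinity.

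\begin{definition}[Scarred geodesic]
A closed geodesic $\gamma$ is \textbf{scarred} if there are eigenvalues $E_j\to+\infty$ of $-\triangle_g$ such that $\mu_{\phi_j}\to\delta_\gamma$ for every choice of normalized eigenfunctions $\phi_j$ associated with $E_j$.
\end{definition}

\begin{definition}[Stable observability]
An open set $\om$ is \textbf{stably observing} for $g_0$ if \eqref{S} is observable on $\om$ for every smooth metric $g$ in some $C^2$ neighborhood of $g_0$. The constants $T$ and $C$ may depend on $g$.
\end{definition}

\begin{center}\fbox{\bf Main result on eigenfunctions}\end{center}

\begin{theorem}\label{scar}
Let $g_0$ be a metric whose geodesic flow is not Anosov, and let $\gamma_0$ be any closed geodesic of $g_0$. There exist smooth metrics $g$, arbitrarily close to $g_0$ in $C^2$, having a scarred closed geodesic $\gamma$ arbitrarily close to $\gamma_0$ in $C^1$. If $\gamma_0$ is hyperbolic, so is $\gamma$.
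\end{theorem}

\begin{remark}
The closest earlier result is due to Contreras and Mazzucchelli \cite{CM2}: a metric that is not Anosov can be approximated in $C^2$ by metrics having an elliptic closed geodesic. The position of that geodesic is not prescribed, so it says nothing about a given set $\om$. In Theorem \ref{scar} the geodesic is prescribed and may be strongly unstable, and the conclusion concerns true eigenfunctions of a single smooth metric.
\end{remark}

\begin{center}\fbox{\bf Characterization of stable observability}\end{center}

We consider nonempty open sets $\om$ such that
\[
\mathbf{(P)}\qquad\text{either $\om$ satisfies GCC, or some closed geodesic avoids }\overline\om .
\]

\begin{theorem}\label{stable}
Assume that $\om$ satisfies $\mathbf{(P)}$ for $g_0$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\om$ is stably observing for $g_0$;
\item[(ii)] $\mathfrak s_g(\om)>0$ for every smooth $g$ in a $C^2$ neighborhood of $g_0$;
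\item[(iii)] $\om$ satisfies GCC for $g_0$, or $g_0$ is Anosov.
\end{itemize}
\end{theorem}

The new implication is (ii)$\Rightarrow$(iii). It shows that hyperbolicity of the geodesics that avoid $\om$ is not enough: the flow has to be uniformly hyperbolic everywhere. The sphere and the torus carry no Anosov metric, so on these surfaces, under $\mathbf{(P)}$, stable observability is equivalent to GCC.

\begin{remark}\label{remP}
Consider a compact invariant set of geodesics that avoid $\overline\om$. If it carries an ergodic measure with a nonzero Lyapunov exponent, for instance if it has positive entropy, then $\mathbf{(P)}$ holds by Katok's closing lemma \cite{Katok,LY}. Two situations are not covered by Theorem \ref{stable}: all geodesics avoiding $\om$ come arbitrarily close to $\partial\om$; or those that stay away from it are nonperiodic and support only measures with zero exponents. We return to this point in Section \ref{concl}.
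\end{remark}

The next statement needs no assumption of this kind.

\begin{corollary}\label{anosov}
For a metric $g_0$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $g_0$ is Anosov;
\item[(ii)] every nonempty open set is stably observing for $g_0$;
\item[(iii)] no smooth metric in some $C^2$ neighborhood of $g_0$ has a quantum limit supported on a closed geodesic.
\end{itemize}
\end{corollary}

\begin{center}\fbox{\bf Generic metrics}\end{center}

Let $\mathcal N$ be the complement, in the Baire space of $C^2$ metrics, of the closure of the set of smooth Anosov metrics. It is the whole space when $\Om$ is a sphere or a torus.

\begin{theorem}\label{generic}
For every $g$ in a residual subset of $\mathcal N$, every closed geodesic is scarred. Consequently, for every measurable set $\om$,
\begin{equation}\label{ineq}
\mathfrak s_g(\om)\leq\inf\{\delta_\gamma(\overline\om)\mid\gamma\text{ closed geodesic of }g\}.
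\end{equation}
In particular, if \eqref{S} is observable on $\om$, then all closed geodesics spend a uniformly positive fraction of their time in $\overline\om$.
\end{theorem}

Inequality \eqref{ineq} is the comparison between the spectral and the geometric quantity obtained in \cite{HPT} under the uniform gap assumption, in which case all geodesics are closed.

\section{Proofs}
The main case of Theorem \ref{scar} is that of a hyperbolic geodesic. We proceed as follows.
\begin{itemize}
\item In Section \ref{sec:class}, we show that the homoclinic class of such a geodesic can be hyperbolic only if it is the whole phase space.
\item In Section \ref{sec:band}, we use this to create a one-parameter family of homoclinic geodesics. This is the only step where the perturbation is small in $C^2$ but not in $C^\infty$.
\item In Section \ref{sec:ell}, we turn a member of the family into an elliptic closed geodesic that spends almost all its time near the hyperbolic one.
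\item In Section \ref{sec:eig}, we pass from quasimodes to eigenfunctions.
\item The results are deduced in Sections \ref{sec:scar} and \ref{sec:cons}.
\end{itemize}

Several ideas come from earlier work. The creation of elliptic orbits from homoclinic tangencies goes back to Newhouse \cite{Newhouse}. Lemma \ref{franks} is a simple form of the Franks lemma of \cite{CPat}. The use of a rectangle bounded by stable and unstable curves together with area preservation is classical, and is the idea behind \cite{CM2}. The eigenvalue variation in Section \ref{sec:eig} follows the idea of Hassell \cite{Hassell}, see also \cite{GH}.

\subsection{Preliminaries and notations}
Geodesics have unit speed and are identified with orbits of the geodesic flow on the unit tangent bundle $S\Om$. Let $K$ be the Gauss curvature. Along a geodesic $c$, the linearized flow is the evolution of $(J,J')$, where $J$ solves $\J_cJ=0$ and
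\[
\J_c=-\frac{d^2}{dt^2}-K(c(t)).
\]
A closed geodesic with monodromy $M\in SL_2(\R)$ is \emph{hyperbolic} if $|\tr M|>2$. It is \emph{irrationally elliptic} if $\tr M=2\cos\vartheta$ with $\vartheta/\pi$ irrational.

Let $\gamma$ be hyperbolic, with two-dimensional stable and unstable manifolds $W^s(\gamma)$ and $W^u(\gamma)$. A geodesic $\Gamma\neq\gamma$ lying in both is \emph{homoclinic} to $\gamma$. It is \emph{tangential} if the two manifolds are tangent along it, that is, if it carries a nonzero Jacobi field with $(J,J')\to0$ as $t\to\pm\infty$. Otherwise it is \emph{transverse}. In that case $\gamma\cup\Gamma$ is a hyperbolic set, and $\J_\Gamma$ has a bounded inverse on $L^2(\R)$.

We use textbook facts of hyperbolic dynamics (local invariant manifolds, the inclination lemma, the Birkhoff--Smale theorem; see \cite{KH}). We also use the fact that every quantum limit is the projection of an invariant probability measure on $S\Om$ \cite{Zworski}, and the five results below. A metric is \emph{Kupka--Smale} if all its closed geodesics and their iterates are nondegenerate, and the stable and unstable manifolds of the hyperbolic ones intersect transversally.
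\begin{itemize}
\item[(R1)] Kupka--Smale metrics are dense in the $C^\infty$ topology \cite{CPat}.
\item[(R2)] The geodesic flow of a Kupka--Smale metric has a Birkhoff section \cite{CM1}. This is a compact immersed surface in $S\Om$, bounded by finitely many closed orbits, whose interior $\Sigma$ is embedded and transverse to the flow, and which meets every orbit in bounded time. The first return map $P$ is then a diffeomorphism of $\Sigma$ preserving a finite area.
\item[(R3)] For a Kupka--Smale metric on a closed surface, every hyperbolic closed geodesic has a homoclinic geodesic \cite{CO}.
\item[(R4)] A compact invariant set on which the flow is chain recurrent, and which carries no nonzero Jacobi field with $(J,J')$ bounded on $\R$, is hyperbolic \cite{Selgrade}.
\item[(R5)] If $N$ is a neighborhood of an irrationally elliptic closed geodesic, there exist $E_m\to+\infty$ and smooth functions $u_m$ supported in $N$, with $\Vert u_m\Vert_{L^2}=1$ and $\Vert(\triangle_g+E_m)u_m\Vert_{L^2}\to0$ \cite{Ralston,CdV}.
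\end{itemize}

Apart from (R1), all our perturbations are conformal. Let $c$ be a unit-speed arc with unit normal $\nu$ and $\nabla_{\dot c}\dot c=\kappa\nu$, and let $f$ vanish on $c$. Then
\begin{equation}\label{conf}
\begin{gathered}
c\text{ is a geodesic of }e^{2f}g\iff\partial_\nu f=\kappa\text{ on }c,\\
\text{the curvature of }e^{2f}g\text{ along }c\text{ is }K-\triangle_gf .
\end{gathered}
\end{equation}
We write $(s,y)$ for Fermi coordinates along an arc. We fix $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$.

Let $\Gamma$ be homoclinic to $\gamma$. A time $t$ is \emph{simple} if the point $\Gamma(t)\in\Om$ is not on $\gamma$ and is not visited by $\Gamma$ at any other time. All crossings of $\Gamma$ with itself or with $\gamma$ are transversal, because a geodesic cannot retrace its own path. Hence only countably many times are not simple. If $t$ is simple and $r>0$ is small, the compact set $\gamma\cup\Gamma(\R\setminus(t-r,t+r))$ does not contain $\Gamma(t)$. Hence the set of simple times is open. For a closed geodesic, a time is simple if it does not correspond to a self-crossing.

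\begin{lemma}\label{franks}
Let $c$ be a closed geodesic, or a geodesic homoclinic to $\gamma$. Let $V$ be smooth, with compact support in the set of simple times of $c$. For small $w$, set
\[
f=-\tfrac12V(s)y^2\chi(y/w).
\]
Then $c$ is a geodesic of $e^{2f}g$, along which the curvature is $K+V$. In the homoclinic case, $f$ vanishes near $\gamma$. Moreover
\[
\limsup_{w\to0}\Vert f\Vert_{C^2}\leq C\Vert V\Vert_\infty,
\]
where $C$ is independent of $c$ and $V$, and uniform for $g$ in a $C^2$ neighborhood of $g_0$.
\end{lemma}

\begin{proof}
For small $w$, the tube of width $2w$ around $c(\operatorname{supp}V)$ is embedded, and it meets the closure of $c$ only along its axis. The first assertions follow from \eqref{conf}. We have $|\partial_y^2f|\leq C\Vert V\Vert_\infty$, while $f$ and its other derivatives of order at most two are $O(w)$. The Fermi frame is orthonormal on the axis, so the bound follows.
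\end{proof}

\subsection{Hyperbolic homoclinic classes}\label{sec:class}
Let $g$ be Kupka--Smale and let $\gamma$ be a hyperbolic closed geodesic. Its \emph{homoclinic class} $H\subset S\Om$ is the closure of the union of the geodesics homoclinic to $\gamma$. By (R3) it is nonempty. It contains $\gamma$, and the flow on $H$ is chain recurrent.

\begin{proposition}\label{class}
If $H$ is hyperbolic, then $H=S\Om$.
\end{proposition}

\begin{proof}
By the Birkhoff--Smale theorem, infinitely many closed orbits are homoclinically related to $\gamma$, and they all have the same class $H$. Replacing $\gamma$ by one of them, we may assume that $\gamma$ is not in the boundary of the Birkhoff section given by (R2). Write $W^s=W^s(\gamma)$ and $W^u=W^u(\gamma)$. We have $W^s\cap W^u\subset H$.

Every $x\in H$ is a limit of points of $W^s\cap W^u$, and local invariant manifolds vary continuously on $H$. This has two consequences.
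\begin{itemize}
\item[(a)] The local unstable manifold of every $x\in H$ lies in $\overline{W^u}$, and its local stable manifold lies in $\overline{W^s}$.
\item[(b)] For nearby points $x,x'\in H$, the local stable manifold of $x$ meets the local unstable manifold of $x'$ at points of $H$.
\end{itemize}

Set $\Lambda=H\cap\Sigma$ and fix $p\in\gamma\cap\Sigma$. Through each $x\in\Lambda$ near $p$ pass a stable curve $S_x$ and an unstable curve $U_x$, the traces on $\Sigma$ of its local invariant manifolds. In a small chart, the $S_x$ are nearly vertical graphs that are pairwise disjoint or equal. The $U_x$ are nearly horizontal graphs with the same property. Choose homoclinic points $q\in U_p$ and $q'\in S_p$ very close to $p$.

\medskip
\noindent\emph{First case: the arc $[p,q]\subset U_p$ lies in $\Lambda$.}
This arc contains in its interior a backward iterate of $q$, at which it crosses $W^s$ transversally. By the inclination lemma, $H$ contains $W^u$. By (a), it contains the local unstable manifold of each of its points. The local stable manifolds of the points of $H$ then fill a neighborhood of $H$.

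A recurrent point in this neighborhood has its forward limit set in $H$, and hence belongs to $H$. Recurrent points are dense, since the flow preserves volume. So $H$ is open and closed, and $H=S\Om$. The same holds, by reversing time, if $[p,q']\subset S_p$ lies in $\Lambda$.

\medskip
\noindent\emph{Second case: neither arc lies in $\Lambda$.}
We show that this is impossible. There are open arcs $(a,a')\subset[p,q]$ and $(b,b')\subset[p,q']$, disjoint from $\Lambda$, with endpoints in $\Lambda$. Let $R$ be the open rectangle bounded by $S_a,S_{a'},U_b,U_{b'}$. Let $R^+\supset R$ be the open rectangle bounded by $S_p,S_q,U_b,U_{b'}$.

If $x\in\Lambda\cap\overline{R^+}$, then by (b) the curve $U_x$ meets $S_p$ at a point of $\Lambda\cap[b,b']$. Therefore
\begin{equation}\label{sides}
\Lambda\cap\overline{R^+}\subset U_b\cup U_{b'} .
\end{equation}
By this and the symmetric statement, $\Lambda\cap\overline R$ consists of the four corners of $R$.

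We claim that $W^u$ does not meet $R^+$. The set $W^u\cap\Sigma$ is the union of the unstable manifolds, for $P$, of the points of $\gamma\cap\Sigma$. These points are in $\Lambda$, hence outside $R^+$. Suppose that one of these injectively immersed curves has a point in $R^+$. Follow it towards its periodic point until it first reaches $\partial R^+$, at a point $x$.

The point $x$ cannot belong to $U_b$ or $U_{b'}$. Indeed, that unstable curve would then be an arc of the curve we are following, which would not arrive at $x$ from $R^+$. Hence $x\in S_p\cup S_q\subset W^s$. Thus $x\in W^s\cap W^u\subset H$, which contradicts \eqref{sides}. The claim is proved.

It follows that $\overline{W^u}$ does not meet $R$. Symmetrically, $\overline{W^s}$ does not meet $R$. These two sets are invariant, and their union contains $\partial R$ by (a). Hence
\begin{equation}\label{bd}
P^n(\partial R)\cap R=\emptyset\qquad\text{for all }n\in\mathbb Z .
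\end{equation}
Since $P$ preserves a finite area, $P^n(R)$ meets $R$ for some $n\geq1$. As $R$ is connected, \eqref{bd} gives $R\subset P^n(R)$ and $R\subset P^{-n}(R)$. So $P^n(R)=R$, and $P^n$ permutes the four points of $\Lambda\cap\overline R$. The corners are therefore periodic. But two distinct periodic points cannot lie on the same local stable curve.
\end{proof}

\subsection{Creating a family of homoclinic geodesics}\label{sec:band}
For $\ep>0$, let $Z_\ep(g)\subset S\Om$ be the union of the geodesics $c$ for which there exists $J\in C_c^\infty(\R)$ with
\[
\Vert\J_cJ\Vert_{L^2}<\ep\Vert J\Vert_{L^2}.
\]
This set is open. If it is nonempty for one metric, it remains so for all $C^2$-close metrics.

\begin{lemma}\label{weyl}
A compact invariant chain recurrent set that is not hyperbolic meets $Z_\ep(g)$ for every $\ep>0$.
\end{lemma}

\begin{proof}
By (R4), it contains a geodesic $c$ with a nonzero Jacobi field $J$ such that $(J,J')$ is bounded. Set $J_L=\chi(t/L)J$. As $L\to+\infty$, we have $\Vert\J_cJ_L\Vert_{L^2}=O(L^{-1/2})$, while $\Vert J_L\Vert_{L^2}$ is bounded below.
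\end{proof}

\begin{proposition}\label{band}
Assume that $g_0$ is not Anosov and that $\gamma_0$ is hyperbolic. There exists a smooth metric $g_*$, arbitrarily close to $g_0$ in $C^2$, with a hyperbolic closed geodesic $\gamma$ arbitrarily close to $\gamma_0$, and a family $(\Gamma_\tau)_{|\tau|<\tau_0}$ of distinct tangential homoclinic geodesics to $\gamma$. Moreover, every neighborhood of $\gamma\cup\Gamma_0$ contains $\Gamma_\tau$ for small $\tau$.
\end{proposition}

\begin{proof}
Fix $\ep>0$.

\medskip
\noindent\emph{Step 1: a homoclinic geodesic in $Z_\ep$.}
The flow of $g_0$ is chain recurrent on $S\Om$, so $Z_\ep(g_0)\neq\emptyset$ by Lemma \ref{weyl}. By (R1), choose a Kupka--Smale metric $g'$ so close to $g_0$ that $Z_\ep(g')\neq\emptyset$ and that $\gamma_0$ continues to a hyperbolic closed geodesic $\gamma$ of $g'$. Let $H$ be its homoclinic class.

If $H$ is not hyperbolic, it meets $Z_\ep(g')$ by Lemma \ref{weyl}. If $H$ is hyperbolic, it equals $S\Om$ by Proposition \ref{class}, and again it meets $Z_\ep(g')$. Since $Z_\ep(g')$ is open, it contains a homoclinic geodesic $\Gamma$. This geodesic is transverse, so $\J=\J_\Gamma$ is invertible, and $\Vert\J^{-1}\Vert>1/\ep$.

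\medskip
\noindent\emph{Step 2: making $\Gamma$ tangential.}
Choose smooth functions $0\leq b_n\leq1$, compactly supported in the set of simple times, with $b_n\to1$ almost everywhere. Then $b_n\J^{-1}b_n\to\J^{-1}$ strongly. So for some $b=b_n$, the operator $b\J^{-1}b$ has norm larger than $1/\ep$.

This operator is self-adjoint. It is compact, because $\J^{-1}$ maps $L^2(\R)$ to $H^2(\R)$. Thus $b\J^{-1}b\varphi=\varphi/\alpha$ for some $\varphi\neq0$ and some real $\alpha$ with $|\alpha|<\ep$. The function $J=\J^{-1}(b\varphi)\in H^2(\R)$ is nonzero and solves
\[
J''+(K+\alpha b^2)J=0 .
\]
Apply Lemma \ref{franks} with $V=\alpha b^2$. We obtain a metric $g''$, within $C\ep$ of $g'$ in $C^2$ and equal to $g'$ near $\gamma$, for which $J$ is a Jacobi field along $\Gamma$. Since $(J,J')\to0$ at both ends, $\Gamma$ is now tangential.

\medskip
\noindent\emph{Step 3: widening the tangency.}
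We work with $g''$. Shift time so that $0$ is simple and $J(0)\neq0$. Take a small Fermi box around $\Gamma(0)$ that meets $\gamma\cup\Gamma$ only along its axis, and on whose axis $J$ does not vanish.

The pieces of $W^u(\gamma)$ and $W^s(\gamma)$ through $\dot\Gamma(0)$ are Lagrangian. They project diffeomorphically onto the box if it is small enough, because $J\neq0$. Hence they are the graphs of $d\Phi^u$ and $d\Phi^s$, where
\[
|d\Phi^u|=|d\Phi^s|=1,\qquad \Phi^u(s,0)=\Phi^s(s,0)=s .
\]
On the axis, both functions satisfy $\partial_y\Phi=0$ and $\partial_y^2\Phi=J'/J$. So $\Phi^s-\Phi^u=O(y^3)$.

Let $\theta(s)$ pass smoothly from $0$ to $1$ on an interval $[s_1,s_2]$ inside the box, and set
\[
\Phi=\Phi^u+\theta(s)(\Phi^s-\Phi^u).
\]
The smooth function $|d\Phi|^2-1$ is $O(y^3)$, and it vanishes for $s\notin[s_1,s_2]$. Define
\[
g_*=\Big(1+\chi(y/w)\big(|d\Phi|^2-1\big)\Big)g'' .
\]
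Then $\Vert g_*-g''\Vert_{C^2}=O(w)$, and $|d\Phi|_{g_*}=1$ for $|y|\leq w$. The gradient lines of $\Phi$ in this strip are therefore geodesics of $g_*$. Let $\Gamma_\tau$ be the geodesic extending the gradient line through $(0,\tau)$. Note that $\Gamma_0=\Gamma$.

Before $s_1$, the geodesic $\Gamma_\tau$ lies in the piece of $W^u(\gamma)$ considered above. After $s_2$, it lies in the piece of $W^s(\gamma)$. For small $\tau$, its past and its future stay close to those of $\Gamma$, so they do not meet the support of the perturbation again. The $\Gamma_\tau$ are thus distinct homoclinic geodesics, and they tend to $\gamma\cup\Gamma_0$ as $\tau\to0$. They fill a surface contained in both invariant manifolds, so they are tangential.
\end{proof}

\subsection{Elliptic geodesics near a tangency}\label{sec:ell}
\begin{proposition}\label{ell}
Let $\Gamma$ be a tangential homoclinic geodesic to $\gamma$ for a metric $g$. Let $B$ be a neighborhood of $\Gamma(t_0)$, where $t_0$ is simple. There exist functions $f_k\to0$ in $C^\infty$, supported in $B$, and irrationally elliptic closed geodesics $\sigma_k$ of $e^{2f_k}g$ such that $\delta_{\sigma_k}\to\delta_\gamma$.
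\end{proposition}

\begin{proof}
Take $t_0=0$ and a Fermi box $\{|s|,|y|\leq2\ell\}\subset B$ that meets $\gamma\cup\Gamma$ only along its axis. Let $J$ be the decaying Jacobi field along $\Gamma$. Set
\[
u=(J,J')(-2\ell),\qquad v=(J,J')(2\ell).
\]
Then $u$ spans the unstable direction at the entrance of the box, and $v$ spans the stable direction at the exit.

By the inclination lemma, there are geodesic segments $c_k$ that start on $\{s=2\ell\}$, follow $\Gamma$ towards $\gamma$, wind around $\gamma$ a number of times tending to infinity, and come back along $\Gamma$ to $\{s=-2\ell\}$. Their initial and final velocities tend to $\dot\Gamma(2\ell)$ and $\dot\Gamma(-2\ell)$. For large $k$ they avoid $\{|s|,|y|\leq\ell\}$, and their normalized length measures tend to $\delta_\gamma$.

Let $M_k\in SL_2(\R)$ be the transfer matrix of the Jacobi equation along $c_k$. By the hyperbolicity of $\gamma$, the matrix $M_k$ expands any fixed closed cone not containing $v$ by a factor tending to infinity. Likewise $M_k^{-1}$ expands any fixed closed cone not containing $u$. Hence $\Vert M_k\Vert\to\infty$, and along a subsequence $M_k/\Vert M_k\Vert$ tends to a matrix $M$ with kernel $\R v$ and range $\R u$. Thus
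\[
Mz=c_0\det(v,z)\,u\qquad\text{for some }c_0\neq0 .
\]

We now close $c_k$. Its two ends extend through the box as graphs over the axis, and these graphs tend to $0$ in $C^\infty$. Interpolate between them with a fixed cutoff that varies only in $|s|<\ell/2$. This gives a smooth closed curve $\sigma_k$. Its geodesic curvature $\kappa_k$ is supported in this part of the box and tends to $0$ in $C^\infty$.

Fix a nonzero $\beta\geq0$ in $C_c^\infty(-\ell/2,\ell/2)$. In Fermi coordinates along the new arc, set
\[
f_{k,\alpha}=\chi(4y/\ell)\Big(\kappa_k(s)y-\tfrac12\alpha\beta(s)y^2\Big),\qquad\alpha\in\R .
\]
By \eqref{conf}, $\sigma_k$ is a closed geodesic of $e^{2f_{k,\alpha}}g$. It is primitive, since it crosses the box once. Its monodromy is $D_k(\alpha)M_k$, where $D_k(\alpha)$ is continuous in $\alpha$. As $k\to\infty$, $D_k(\alpha)$ tends to the transfer matrix $D(\alpha)$ of
\[
\tilde J''+\big(K(\Gamma(s))+\alpha\beta\big)\tilde J=0\qquad\text{on }[-2\ell,2\ell].
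\]
Let $\tilde J$ have initial data $u$. Then $(J\tilde J'-J'\tilde J)'=-\alpha\beta J\tilde J$, and therefore
\[
\lim_{k\to\infty}\frac{\tr(D_k(\alpha)M_k)}{\Vert M_k\Vert}=c_0\det(v,D(\alpha)u)=-c_0\,\alpha\int\beta J^2\,ds+O(\alpha^2).
\]
For any small $\alpha_0>0$, the traces at $\alpha_0$ and at $-\alpha_0$ thus tend to infinity with opposite signs. By the intermediate value theorem, there are $\alpha_k\to0$ for which the trace equals $2\cos1$. We take $f_k=f_{k,\alpha_k}$.
\end{proof}

\subsection{From quasimodes to eigenfunctions}\label{sec:eig}
Let $O$ be an open set of probability measures on $\Om$, and let $k\in\mathbb N$. We denote by $\mathcal E(O,k)$ the set of $C^2$ metrics having an eigenvalue larger than $k$ all of whose normalized eigenfunctions satisfy $\mu_\phi\in O$.

\emph{The set $\mathcal E(O,k)$ is open.} Indeed, if $g_n\to g$, then for each $j$ the $j$-th eigenvalue converges, by the min-max principle. Any associated normalized eigenfunctions are bounded in $H^1$, so along a subsequence they converge in $L^2$ to an eigenfunction of $g$ for the limit eigenvalue.

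\begin{proposition}\label{eig}
Let $g$ be smooth, and let $F\subset\Om$ be a compact set containing an irrationally elliptic closed geodesic. Assume that $O$ contains the projection of every invariant probability measure carried by geodesics lying in $F$. Then there exist functions $f$, vanishing near $F$ and arbitrarily small in $C^\infty$, such that $e^{2f}g\in\mathcal E(O,k)$ for every $k$.
\end{proposition}

\begin{proof}
By weak compactness, the assumption on $O$ still holds for some closed neighborhood $N$ of $F$. Let $\psi\geq0$ be a smooth function whose zero set is $N$. Set $g_r=e^{-2r\psi}g$ for $0\leq r\leq1$.

By Rellich's theorem \cite{Kato}, the eigenvalues of $-\triangle_{g_r}$ form analytic branches $\lambda_j(r)$, with an analytic orthonormal basis of eigenfunctions $\phi_j(r)$. The Dirichlet integral is conformally invariant in dimension two, so
\begin{equation}\label{speed}
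\lambda_j'(r)=2\lambda_j(r)\int_\Om\psi|\phi_j(r)|^2dv_{g_r}\geq0 .
\end{equation}
Moreover, on each eigenspace with a positive eigenvalue, the $\phi_j(r)$ diagonalize the quadratic form $\int\psi|\phi|^2dv_{g_r}$.

Take $u_m$ and $E_m$ from (R5), with $u_m$ supported in $N$. Choose $e_m>0$ larger than the error $\Vert(\triangle_g+E_m)u_m\Vert_{L^2}$. Passing to a subsequence, we may assume that $e_m\leq1$, $E_m\geq2$ and $\sum\sqrt{e_m}<\infty$. Since $g_r=g$ on $N$, the $u_m$ are quasimodes for every $g_r$. Hence, for every $r$, the interval $I_m=[E_m-e_m,E_m+e_m]$ contains an eigenvalue of $-\triangle_{g_r}$.

Let $B_m$ be the set of $r\in[0,1]$ such that, for some $j$,
\[
\lambda_j(r)\in I_m\qquad\text{and}\qquad\int_\Om\psi|\phi_j(r)|^2dv_{g_r}\geq\sqrt{e_m}.
\]
A given branch is nondecreasing, and by \eqref{speed} its speed at such a parameter is at least $E_m\sqrt{e_m}$. So it contributes at most $2\sqrt{e_m}/E_m$ to the measure of $B_m$. A branch that meets $I_m$ satisfies $\lambda_j(0)\leq E_m+1$, and by the Weyl law there are $O(E_m)$ such branches. Therefore $|B_m|=O(\sqrt{e_m})$.

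By the Borel--Cantelli lemma, almost every $r$ lies in only finitely many $B_m$. Fix such an $r$, as small as we please. For large $m$, every normalized eigenfunction of $g_r$ with eigenvalue in $I_m$ satisfies $\int\psi\,d\mu_\phi\leq\sqrt{e_m}$.

Any limit of these measures as $m\to\infty$ is thus supported in $N$. It is the projection of an invariant measure, which must be carried by geodesics of $g_r$ lying in $N$. These are geodesics of $g$, since $\psi$ and $d\psi$ vanish on $N$. So every limit belongs to $O$. As $O$ is open, all these measures belong to $O$ when $m$ is large. We take $f=-r\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{scar}}\label{sec:scar}
We first define a metric $g_*$ close to $g_0$, a closed geodesic $\gamma$ and a compact set $F_0\subset\Om$.

If $\gamma_0$ is hyperbolic, we take $g_*$ and $\gamma$ from Proposition \ref{band}, and we set $F_0=\gamma\cup\Gamma_0$.

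Otherwise, the monodromy of $\gamma_0$ satisfies $|\tr M|\leq2$. Add to the curvature along $\gamma_0$ a function $V$ supported in an interval of simple times. The derivative at $V=0$ of the new monodromy is given by the three integrals
\[
\int VJ_1^2,\qquad\int VJ_1J_2,\qquad\int VJ_2^2,
\]
where $J_1,J_2$ is a basis of Jacobi fields. These are independent linear forms in $V$, so the monodromy covers a neighborhood of $M$ in $SL_2(\R)$. By Lemma \ref{franks}, $\gamma=\gamma_0$ is then irrationally elliptic for some metric $g_*$ arbitrarily close to $g_0$. We set $F_0=\gamma$.

Let $X_0$ be the space of smooth functions vanishing near $F_0$, and let $X$ be its closure in $C^\infty(\Om)$. This is a Fr\'echet space. Every $f\in X$ vanishes to infinite order on $F_0$. Hence $\gamma$ is a closed geodesic of $e^{2f}g_*$, with unchanged length measure and monodromy.

Let $(O_k)$ be a decreasing basis of convex open neighborhoods of $\delta_\gamma$. The sets
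\[
X_k=\{f\in X\mid e^{2f}g_*\in\mathcal E(O_k,k)\}
\]
are open in $X$. We claim that they are dense. It suffices to approximate a given $f\in X_0$.

In the elliptic case, we apply Proposition \ref{eig} to $e^{2f}g_*$, with $F=\gamma$ and $O=O_k$.

In the hyperbolic case, choose $\tau\neq0$ so small that $f$ vanishes near $\Gamma_\tau$. Then $\Gamma_\tau$ is a tangential homoclinic geodesic of $e^{2f}g_*$. It meets $F_0$ at only countably many times, so it has a simple time at which it lies outside $F_0$. By Proposition \ref{ell}, after adding to $f$ an arbitrarily small element of $X_0$, the metric has an irrationally elliptic closed geodesic $\sigma$ with $\delta_\sigma\in O_k$.

Set $F=\gamma\cup\Gamma_0\cup\sigma$. Up to orientation, $F$ contains no geodesic other than these three, since any other geodesic meets $F$ at countably many times. An invariant probability measure gives no mass to a nonclosed orbit. The invariant probability measures carried by geodesics in $F$ therefore project to convex combinations of $\delta_\gamma$ and $\delta_\sigma$, and these lie in $O_k$. Proposition \ref{eig} now gives a further arbitrarily small element of $X_0$ that brings $f$ into $X_k$. The claim is proved.

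By Baire's theorem, $\bigcap_kX_k$ is dense in $X$. For any $f$ in this intersection, $\gamma$ is scarred for $g=e^{2f}g_*$. Taking $f$ small proves the theorem.\qed

\subsection{Proofs of Theorem \ref{stable}, Corollary \ref{anosov} and Theorem \ref{generic}}\label{sec:cons}
\begin{proof}[Proof of Theorem \ref{stable}]
Both GCC and the Anosov property are open in the $C^2$ topology. GCC implies observability by \cite{Lebeau}. On an Anosov surface, observability holds on every nonempty open set by \cite{DJN}. Thus (iii) implies (i), and we have already seen that (i) implies (ii).

Assume that (iii) fails. Then $g_0$ is not Anosov and, by $\mathbf{(P)}$, some closed geodesic $\gamma_0$ avoids $\overline\om$. Theorem \ref{scar} gives smooth metrics $g$ arbitrarily close to $g_0$ with a scarred geodesic avoiding $\overline\om$. For these metrics $\mathfrak s_g(\om)=0$, so (ii) fails.
\end{proof}

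\begin{proof}[Proof of Corollary \ref{anosov}]
We have just seen that (i) implies (ii). If $g$ is Anosov, then $\mathfrak s_g(\om)>0$ for every nonempty open set $\om$, so its quantum limits have full support. Hence (i) implies (iii). If $g_0$ is not Anosov, choose a closed geodesic and a disc whose closure misses it. Theorem \ref{scar} then contradicts both (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $(O_i)$ be a countable basis of open sets of probability measures. For $L\in\mathbb N$, let $\mathcal F_{i,L}$ be the set of $C^2$ metrics having a closed geodesic $\gamma$ of length at most $L$ with $\delta_\gamma\in\overline{O_i}$. This set is closed.

The boundary of an open or closed set is nowhere dense. So the metrics of $\mathcal N$ that lie on the boundary of none of the sets $\mathcal F_{i,L}$ and $\mathcal E(O_j,k)$ form a residual subset of $\mathcal N$. Let $g$ be such a metric, and let $\gamma$ be one of its closed geodesics.

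Fix $k$ and a basic neighborhood $O_j$ of $\delta_\gamma$. Choose $i$ and $L$ such that $g\in\mathcal F_{i,L}$ and $\overline{O_i}\subset O_j$. Then $g$ is interior to $\mathcal F_{i,L}\cap\mathcal N$. It is therefore a limit of smooth metrics that are not Anosov and have a closed geodesic whose length measure is in $O_j$. By Theorem \ref{scar}, each of these metrics lies in the closure of $\mathcal E(O_j,k)$. Hence so does $g$. Since $g$ is not on the boundary of this set, $g\in\mathcal E(O_j,k)$.

As $O_j$ and $k$ are arbitrary, $\gamma$ is scarred. Finally, $\mu_{\phi_j}\to\delta_\gamma$ implies $\limsup\mu_{\phi_j}(\om)\leq\delta_\gamma(\overline\om)$, which gives \eqref{ineq}.
\end{proof}

\section{Concluding remarks and perspectives}\label{concl}

\paragraph{Removing Assumption $\mathbf{(P)}$.}
We have not settled the cases described in Remark \ref{remP}. By Theorem \ref{scar}, the case of nonperiodic geodesics staying away from $\overline\om$ reduces to a question of dynamics. Given a compact invariant set, can a $C^2$-small perturbation of the metric create a closed geodesic close to it? If so, a stably observing set on a surface that is not Anosov would have no geodesic at positive distance from it. This is a form of the closing lemma for geodesic flows. That lemma is known in the $C^1$ topology \cite{Rifford} and, to our knowledge, is open in $C^2$.

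\paragraph{A fixed metric.}
Our characterization concerns stable observability. It does not decide observability for an individual metric, where unstable mechanisms such as that of the flat torus can occur.

\paragraph{Stronger topologies.}
The metrics of Theorem \ref{scar} are smooth, but close to $g_0$ only in $C^2$. The loss occurs in Steps 2 and 3 of Proposition \ref{band}. It would be interesting to know whether Theorem \ref{generic} holds for $C^\infty$-generic metrics.

\paragraph{Higher dimensions.}
In dimension three or more, a lack of uniform hyperbolicity need not produce elliptic closed geodesics, and the topological argument of Proposition \ref{class} is not available. One expects partial hyperbolicity to enter the characterization.

\end{document}
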